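\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ko}{\mathcal{K}_{os}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\wdt}{\mathrm{w}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Short proofs in Koldobsky's discrete slicing problem]{Short proofs and a linear bound in Koldobsky's discrete slicing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freyer and Henk proved that a convex body with centroid at the origin has central sections of every dimension that are rich in lattice points. We give a short proof of their theorem with explicit constants. It uses the pigeonhole principle, one tiling argument and two classical facts about the centroid. Adding a double count, we show that the optimal constant $d_n$ in Koldobsky's inequality
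\[
|K\cap\Z^n|\leq d_n\,\max_H|K\cap H\cap\Z^n|\,\vol(K)^{\frac1n}
\]
for origin-symmetric bodies is of order $n$. This contains their polynomial bound on $d_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K^n$ be the family of convex bodies, that is, of non-empty compact convex sets in $\R^n$, and let $\Ko^n$ consist of those with $K=-K$. An $n$-dimensional body is \emph{centered} if its centroid is the origin, and a plane is \emph{central} if it is a linear subspace. We write $\vol$ for the volume, $\vol_k$ for the $k$-dimensional volume, and $\LE(S)=|S\cap\Z^n|$.

Bourgain's slicing problem \cite{Bourgain}, settled by Klartag and Lehec \cite{KlartagLehec}, concerns the existence of an absolute constant $c$ such that each $K\in\Ko^n$ has a central hyperplane $H$ with
\[
\vol(K)\leq c\,\vol_{n-1}(K\cap H)\vol(K)^{\frac1n}.
\]
Koldobsky \cite{Koldobsky} proved a version for measures with an even continuous density, at the price of a factor $O(\sqrt n)$. In 2013 he raised the same question for lattice points: what is the least $d_n$ such that every $K\in\Ko^n$ with $\dim(K\cap\Z^n)=n$ admits a central hyperplane $H$ with
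\[
\LE(K)\leq d_n\,\LE(K\cap H)\vol(K)^{\frac1n}\,?
\]

Alexander, Henk and Zvavitch \cite{AHZ} found a linear lower bound and an exponential upper bound. Regev \cite{Regev} obtained the constant $O(n)$ with $\vol(K)^{1/(n-1)}$ in place of $\vol(K)^{1/n}$, which answers the question for bodies of volume at most $c^{n^2}$. The first polynomial bound for all bodies,
\begin{equation}\label{eq:FH}
d_n\leq O\left(\frac{n^2\,\omega(n)}{\log(n+1)}\right),
\end{equation}
is due to Freyer and Henk \cite[Corollary 1.2]{FH}. Here $\omega(n)$ is the flatness constant, defined in Section \ref{sec:pre}. It is at least $n$, and it is $O(n\sqrt{\log n})$ by recent work of Letwin, Reis and Rothvoss \cite{LRR}.

The main theorem of Freyer and Henk \cite[Theorem 1.1]{FH} treats centered bodies and sections of any dimension. Our first aim is a short proof of it, in the following explicit form.

\begin{theorem}\label{thm:centered}
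Let $K\in\K^n$ be centered and let $1\leq k\leq n-1$. Then some $k$-dimensional central plane $L$ satisfies
\[
\LE(K)^{\frac kn}\leq (3\omega(n))^{n-k}\max\left\{\e^2\left(\frac{n+1}{k+1}\right)^{k},\,(n+1)(k+1)\,\omega(k)\right\}\LE(K\cap L).
\]
\end{theorem}

The proof in \cite{FH} first constructs a large affine slice. This is its longest part. It is an induction with two cases that combines Minkowski's second theorem, the reverse Blaschke--Santal\'o inequality, the Rogers--Shephard inequality and lattice point estimates from \cite{FL,HSX,Rabinowitz}. We need none of these results for Theorem \ref{thm:centered}. A body with fewer than $q^n$ lattice points misses a residue class modulo $q$, and repeating this one observation produces the affine slice.

To pass to a central slice we keep the alternative between wide and narrow sections from \cite[Proposition 4.1]{FH}. We apply it to the central section instead of the affine one, so that a single tile measures both. Apart from elementary properties of $\omega$, the only inputs are the two facts \eqref{eq:difference} and \eqref{eq:fradelizi} about the centroid, both of which are used in \cite{FH} as well.

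The same tiling argument serves for symmetric bodies, with no separate estimate. Together with a double count modelled on Regev's proof, it gives the following strengthening of \eqref{eq:FH}. Here $K^\star$ is the polar body of $K$.

\begin{theorem}\label{thm:linear}
Let $n\geq2$ and let $K\in\Ko^n$ with $\dim(K\cap\Z^n)=n$. Then some central hyperplane $H$ satisfies
\[
\LE(K)\leq O(1)\,\LE(K\cap H)\vol(K^\star)^{-\frac1n}\leq O(n)\,\LE(K\cap H)\vol(K)^{\frac1n}.
\]
\end{theorem}

The linear order is optimal. It was anticipated in \cite{FH}, and we know of no earlier proof of it without a restriction on the volume.

\section{Preliminaries}\label{sec:pre}

General references are \cite{Gruber,Schneider}. The \emph{lattice width} and the \emph{covering radius} of $S\in\K^d$ are
\[
\wdt(S)=\inf_{y\in\Z^d\setminus\{0\}}\ \max_{x,x'\in S}\,(x-x')\cdot y,\qquad
\mu(S)=\min\{\mu>0:\mu S+\Z^d=\R^d\},
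\]
where the latter is used only if $\dim S=d$. The \emph{flatness constant} $\omega(d)$ is the least number such that
\begin{equation}\label{eq:flat}
\wdt(S)\,\mu(S)\leq\omega(d)
\end{equation}
for all $d$-dimensional $S\in\K^d$. We have $\omega(1)=1$. Moreover, $\omega$ is non-decreasing, because for large $T$ the prism $S\times[0,T]$ has the same lattice width and covering radius as $S$.

A \emph{lattice plane} is the affine hull of a non-empty set of lattice points. A $d$-dimensional lattice plane $A\subseteq\R^n$ has affine coordinates in which $A\cap\Z^n$ becomes $\Z^d$. The lattice width and covering radius of a section $K\cap A$ always refer to such coordinates.

For every $S\in\K^d$ there is a lattice hyperplane $A$ with
\begin{equation}\label{eq:layers}
\LE(S)\leq(\wdt(S)+1)\,\LE(S\cap A).
\end{equation}
Indeed, if $\dim S<d$, one lattice hyperplane contains $S\cap\Z^d$. Otherwise $\wdt(S)$ is attained at a primitive vector $y$, and at most $\wdt(S)+1$ of the lattice hyperplanes $\{x:x\cdot y=j\}$, $j\in\Z$, meet $S$.

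We use two properties of a centered body $K\in\K^n$. The first is the classical inclusion $-K\subseteq nK$ (see \cite[Section 2.3]{Schneider}), which gives
\begin{equation}\label{eq:difference}
K-K\subseteq(n+1)K.
\end{equation}
The second is Fradelizi's inequality \cite{Fradelizi}: if $L$ is a $k$-dimensional central plane and $A$ is a translate of $L$, then
\begin{equation}\label{eq:fradelizi}
\vol_k(K\cap A)\leq\left(\frac{n+1}{k+1}\right)^k\vol_k(K\cap L).
\end{equation}

The remaining facts enter only in Theorem \ref{thm:linear}. Let $K\in\Ko^n$ be $n$-dimensional, let $h(y)=\max_{x\in K}x\cdot y$, and recall that $K^\star=\{y:h(y)\leq1\}$. Minkowski's first theorem says that
\begin{equation}\label{eq:minkowski}
\min_{y\in\Z^n\setminus\{0\}}h(y)\leq2\vol(K^\star)^{-\frac1n}.
\end{equation}
Kuperberg \cite{Kuperberg} proved $\vol(K)\vol(K^\star)\geq\pi^n/n!$, and hence
\begin{equation}\label{eq:kuperberg}
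\vol(K^\star)^{-\frac1n}\leq\frac n\pi\vol(K)^{\frac1n}.
\end{equation}
Finally, $\omega(n)=O(n^2)$ by Kannan and Lov\'asz \cite{KL}. Any bound of the form $c^n$ would be enough for us.

\section{Affine slices}\label{sec:affine}

The next statement is \cite[Theorem 3.1]{FH} with an explicit constant.

\begin{theorem}\label{thm:affine}
Let $K\in\K^n$ contain a lattice point and let $1\leq k\leq n-1$. Then some $k$-dimensional lattice plane $A$ satisfies
\[
\LE(K)^{\frac kn}\leq(3\omega(n))^{n-k}\,\LE(K\cap A).
\]
\end{theorem}

We remove one dimension at a time. The width bound in the proof of the following lemma is known. It appears with the same argument in \cite[Proposition 2.2]{ACFH}, where the idea is traced to \cite{ACDDF}. Bounds of this shape go back to \cite{KL}.

\begin{lemma}\label{lem:step}
Let $S\in\K^d$ contain a lattice point. Then some lattice hyperplane $A$ satisfies $\LE(S)^{\frac{d-1}{d}}\leq3\omega(d)\,\LE(S\cap A)$.
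\end{lemma}

\begin{proof}
We may assume $\dim S=d$, since otherwise one lattice hyperplane contains $S\cap\Z^d$. Put $q=\lfloor\LE(S)^{1/d}\rfloor+1$. As $q^d>\LE(S)$, some residue class $a+q\Z^d$ with $a\in\Z^d$ misses $S$. Then $\frac1qa\notin\frac1qS+\Z^d$, and so $\mu(S)>1/q$. By \eqref{eq:flat},
\[
\wdt(S)+1\leq q\,\omega(d)+1\leq3\omega(d)\,\LE(S)^{\frac1d}.
\]
Now apply \eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Start with $A_n=\R^n$, and let $A_{d-1}\subset A_d$ be the lattice plane that Lemma \ref{lem:step} yields for $K\cap A_d$. Write $c=3\omega(n)$, so that $c\geq3\omega(d)\geq1$. The inequality $\LE(K\cap A_d)\geq c^{-(n-d)}\LE(K)^{d/n}$ is trivial for $d=n$. It passes from $d$ to $d-1$, because
\[
\LE(K\cap A_{d-1})\geq c^{-1}\,\LE(K\cap A_d)^{\frac{d-1}d}\geq c^{-(n-d+1)}\,\LE(K)^{\frac{d-1}n}.
\]
Take $A=A_k$.
\end{proof}

\section{Passing to central slices}\label{sec:central}

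Inequality \eqref{eq:fradelizi} fails for lattice points. Even in a symmetric body, a $k$-dimensional section can contain $2^k$ times as many of them as the parallel central section (see \cite{AHZ,FH}). Up to a factor $\e^2$, however, the inequality survives when the central section is wide. The tiling argument below is of the kind used by Dadush \cite{Dadush} and by Freyer and Lucas \cite{FL} to compare $\LE$ with the volume.

\begin{proposition}\label{prop:wide}
Let $K\in\K^n$ be centered, let $1\leq k\leq n-1$, and let $L$ be a $k$-dimensional central lattice plane with $\wdt(K\cap L)\geq(k+1)\,\omega(k)$. Then every translate $A$ of $L$ satisfies
\[
\LE(K\cap A)\leq\e^2\left(\frac{n+1}{k+1}\right)^k\LE(K\cap L).
\]
\end{proposition}

\begin{proof}
Put $C=K\cap L$, $\Lambda=\Z^n\cap L$ and $\varepsilon=1/(k+1)$. By \eqref{eq:flat} we have $\mu(C)\leq\varepsilon$, that is, $\varepsilon C+\Lambda=L$. Keeping the lexicographically least point of $\varepsilon C$ in each class modulo $\Lambda$, we get a Borel set $F\subseteq\varepsilon C$ whose $\Lambda$-translates partition $L$.

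The sets $z+F$ with $z\in K\cap A\cap\Z^n$ are disjoint and lie in $((1+\varepsilon)K)\cap A$. Applying \eqref{eq:fradelizi} to $(1+\varepsilon)K$ gives
\[
\LE(K\cap A)\vol_k(F)\leq\left(\frac{n+1}{k+1}\right)^k(1+\varepsilon)^k\vol_k(C).
\]
The sets $z-F$ with $z\in\Lambda$ partition $L$ as well. If $z-F$ meets $(1-\varepsilon)C$, then $z\in(1-\varepsilon)C+\varepsilon C=C$. Therefore
\[
(1-\varepsilon)^k\vol_k(C)\leq\LE(C)\vol_k(F).
\]
The claim follows, since $\left(\frac{1+\varepsilon}{1-\varepsilon}\right)^k=\left(1+\frac2k\right)^k\leq\e^2$.
\end{proof}

If the central section is narrow, we slice once more and then adjoin the origin, as in \cite{FH}.

\begin{proof}[Proof of Theorem \ref{thm:centered}]
Take $A$ from Theorem \ref{thm:affine}, and let $L_0$ be the central plane parallel to $A$. If $\wdt(K\cap L_0)\geq(k+1)\,\omega(k)$, then $L=L_0$ works by Proposition \ref{prop:wide}.

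Otherwise put $S=K\cap A$. By \eqref{eq:difference} we have $S-S\subseteq(n+1)(K\cap L_0)$, so
\[
2\wdt(S)=\wdt(S-S)<(n+1)(k+1)\,\omega(k).
\]
The right side exceeds $2$, and hence it also bounds $\wdt(S)+1$. By \eqref{eq:layers} there is a $(k-1)$-dimensional plane $A'\subset A$ with
\[
\LE(K\cap A)\leq(n+1)(k+1)\,\omega(k)\,\LE(K\cap A').
\]
Any $k$-dimensional central plane $L\supset A'$ has the required property.
\end{proof}

We turn to Theorem \ref{thm:linear}. For the rest of the section let $n\geq2$, let $K\in\Ko^n$ with $\dim(K\cap\Z^n)=n$, and put
\[
\rho=\frac{\LE(K)}{\max_H\LE(K\cap H)},
\]
where $H$ runs through the central hyperplanes. The following lemma is a variant of Regev's theorem \cite{Regev}. He draws the normal vector from a discrete Gaussian distribution. We take it to be a difference of two lattice points, which reduces the proof to the Cauchy--Schwarz inequality.

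\begin{lemma}\label{lem:count}
We have $\rho^{n-1}\vol(K^\star)\leq8^n$.
\end{lemma}

\begin{proof}
Since $K$ contains $n$ linearly independent lattice points, $K^\star$ lies in a parallelepiped of volume at most $2^n$. We may thus assume $\rho\geq4$. Put $t=(\rho-2)/4\geq\rho/8$. Averaging over translations, we find a translate of $tK^\star$ whose set $Y$ of lattice points satisfies $|Y|\geq t^n\vol(K^\star)$.

Let $T$ be the number of triples $(x,y,y')\in(K\cap\Z^n)\times Y\times Y$ with $x\cdot y=x\cdot y'$. For fixed $x$, the integer $x\cdot y$ takes at most $2t+1=\rho/2$ values on $Y$. By the Cauchy--Schwarz inequality, $x$ occurs in at least $2|Y|^2/\rho$ triples. A fixed pair $y\neq y'$ occurs in at most $\LE(K)/\rho$ triples, since $x$ has to lie in $(y-y')^\perp$. Hence
\[
\frac{2|Y|^2}{\rho}\,\LE(K)\leq T\leq|Y|\,\LE(K)+\frac{|Y|^2}{\rho}\,\LE(K),
\]
which means $|Y|\leq\rho$. So $(\rho/8)^n\vol(K^\star)\leq\rho$.
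\end{proof}

The lemma is one factor $\rho$ short of our goal. That factor is harmless when $\rho$ is polynomial in $n$, and Proposition \ref{prop:wide} covers the remaining case.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
In view of \eqref{eq:kuperberg}, it suffices to show $\rho\leq O(1)\vol(K^\star)^{-1/n}$. For $z\in\Z^n\setminus\{0\}$ we have $h(z)\geq1$, because $K\cap\Z^n$ is symmetric and spans $\R^n$. Thus $x\cdot z$ takes at most $2h(z)+1\leq3h(z)$ values on $K\cap\Z^n$. Let $y\in\Z^n\setminus\{0\}$ minimize $h$, and put $H=y^\perp$ and $w=\wdt(K\cap H)$.

Suppose first that $w\geq n\,\omega(n-1)$. By Proposition \ref{prop:wide} with $k=n-1$, each hyperplane parallel to $H$ contains at most $\e^3\,\LE(K\cap H)$ lattice points of $K$. Together with \eqref{eq:minkowski} this gives
\[
\rho\leq3\e^3h(y)\leq6\e^3\vol(K^\star)^{-\frac1n}.
\]

Now suppose that $w<n\,\omega(n-1)$. A basis of $\Z^n\cap H$ extends to a basis of $\Z^n$. So the functional that attains the lattice width of $K\cap H$ is the restriction of $x\mapsto x\cdot z$ for some $z\in\Z^n\setminus\R y$, and its maximum on $K\cap H$ is $w/2$. By the Hahn--Banach theorem, $h(z+sy)=w/2$ for some $s\in\R$. We perform the usual step of lattice reduction: after adding an integer multiple of $y$ to $z$, we have $|s|\leq1/2$. Then
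\[
h(z)\leq\frac w2+\frac{h(y)}2\leq\frac w2+\frac{h(z)}2,
\]
and so $h(y)\leq h(z)\leq w$. The map $x\mapsto(x\cdot y,x\cdot z)$ therefore takes at most $9w^2$ values on $K\cap\Z^n$. Each of its fibres is an $(n-2)$-dimensional plane and lies in a central hyperplane. Hence $\rho\leq9w^2$. Multiplying this by the inequality of Lemma \ref{lem:count}, we get
\[
\rho^n\vol(K^\star)\leq9n^2\,\omega(n-1)^2\,8^n.
\]
The $n$th root of the right side is bounded, since $\omega(n)=O(n^2)$.
\end{proof}

Kuperberg's inequality is needed only to reach the linear order. Mahler's elementary estimate $\vol(K)\vol(K^\star)\geq4^n/(n!)^2$ from \cite{Mahler} would give $d_n=O(n^2)$ in its place, which already implies \eqref{eq:FH}.

We close with the matching lower bound from \cite{AHZ}. The cross-polytope $K=\conv\{\pm e_1,\dots,\pm e_n\}$ has volume $2^n/n!$. Since $\LE(K\cap H)\leq\LE(K)$ for every $H$, it forces
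\[
d_n\geq\frac{(n!)^{1/n}}{2}\geq\frac n{2\e}.
\]
Together with Theorem \ref{thm:linear}, this shows that $d_n=\Theta(n)$.

\end{document}
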